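\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\hr}{\hat\rho}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\Bin}{Bin}
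\DeclareMathOperator{\dist}{dist}

\title{Exact growth rates and limit shapes for long-range\\ internal diffusion-limited aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider internal diffusion-limited aggregation on $\Z^d$, driven by a random walk that is attracted, without centring, to any non-degenerate $\alpha$-stable law, $0<\alpha\le2$. We prove that the rescaled cluster has a deterministic density profile, and that there are no holes in the interior of the region of density one. On $\Z$, if the stable law is symmetric, the inner radius $r_m$ of the cluster formed by $m$ walkers satisfies $r_m/m\to\Gamma(\frac{1+\alpha}{2})/(\sqrt\pi\,\Gamma(\frac\alpha2))$ almost surely. This answers questions of da~Costa, Thacker and Wade, who gave non-matching bounds for $1<\alpha<2$. We also find the constant for all skewed laws on $\R$ and all isotropic laws on $\R^d$. Finally, we show that $r_m/m\to1/2$ on $\Z$ if and only if the walk is centred and attracted to the normal law, and that for centred finite-variance walks on $\Z^d$ the classical shape theorem holds if and only if the increments have $d+2$ moments.
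\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Aggregation with long jumps}

In internal diffusion-limited aggregation (IDLA), random walkers leave the origin in turn, and each settles at the first vacant site that it finds. The model goes back to Meakin \& Deutch~\cite{md} and Diaconis \& Fulton~\cite{df}. For simple random walk on $\Z^d$, Lawler, Bramson \& Griffeath~\cite{lbg} showed that the cluster is asymptotically a ball, and for $d\ge2$ the fluctuations are at most logarithmic~\cite{ag,jls}. Gravner \& Quastel~\cite{gq} related IDLA to the Stefan problem, Levine \& Peres~\cite{lp} described the limit for several sources by an obstacle problem, and Lucas~\cite{lucas} treated simple walks with drift.

Walks with unbounded increments were studied by Blach\`ere~\cite{blachere}. As summarized in~\cite{dctw}, his results give the inner half of the shape theorem for centred walks with four moments, and the whole theorem if there are more than $11+4d$ moments. The work closest to ours is that of da~Costa, Thacker \& Wade~\cite{dctw}, on the inner radius $r_m$ in dimension one. They proved that $r_m/m\to1/2$ for centred walks of finite variance. For symmetric walks in the domain of normal attraction of an $\alpha$-stable law, $1<\alpha<2$, they proved that, a.s.,
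\begin{equation}\label{eq:old}
\frac{(\alpha-1)(2-\alpha)^{2-\alpha}}{(4-\alpha)(3-\alpha)^3}\le\liminf_{m\to\infty}\frac{r_m}m\le\limsup_{m\to\infty}\frac{r_m}m\le c'_\alpha<\frac12 .
\end{equation}
Their Problems 1.8--1.11 ask for the value of the lower limit, whether the limit exists, what happens for $\alpha\le1$, and what happens on $\Z^d$. The present paper answers these questions.

A related deterministic model was studied by Fr\'ometa \& Jara~\cite{fj}. They showed that a divisible sandpile on $\Z^2$, with a particular truncated stable kernel of index $\alpha\in(1,2)$, converges to the solution of a nonlocal obstacle problem. In the continuum, stopped stable processes are linked to a nonlocal Stefan problem in~\cite{ckkn}. Our limit is also described by an obstacle problem, following the viewpoint of~\cite{lp,fj}. Unlike those papers we use no Green's function asymptotics, and so we need no regularity of the increment law.

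\subsection{Model and notation}

Let $d\ge1$, and let $X$ be a $\Z^d$-valued random variable with characteristic function $\phi$. We always assume the following weak form of irreducibility.
\begin{description}
\item[(I)] The support of $X$ generates $\Z^d$ as a group.
\end{description}
Under $\bP_x$, with expectation $\bE_x$, let $S$ be a random walk from $x$ with increments distributed as $X$. Put $q_n(x):=\bP_0(S_n=x)$ and $\eta_A:=\inf\{n\ge0:S_n\notin A\}$. Under $\PP$, let $S^{(1)},S^{(2)},\ldots$ be independent copies of the walk from $0$. The clusters are given by $\Cl_0:=\{0\}$ and
\[
\tau_j:=\inf\{n\ge0:S^{(j)}_n\notin\Cl_{j-1}\},\qquad Z_j:=S^{(j)}_{\tau_j},\qquad \Cl_j:=\Cl_{j-1}\cup\{Z_j\}.
\]
The \emph{lifetimes} $\tau_j$ are a.s.\ finite, and the sites $Z_j$ are distinct. Write $\cG_j:=\sigma(S^{(1)},\ldots,S^{(j)})$. The \emph{inner radius} is
\[
r_m:=\max\bigl\{r\in\Z_+:\{x\in\Z^d:|x|\le r\}\subseteq\Cl_m\bigr\}.
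\]
Our main hypothesis, for $\alpha\in(0,2]$, is as follows.
\begin{description}
\item[(S$_\alpha$)] There are $a_n\to\infty$ such that $S_n/a_n$ converges in law to $Y_1$, where $(Y_t)_{t\ge0}$ is a strictly $\alpha$-stable L\'evy process from $0$, and $Y_1$ is not supported in an affine hyperplane.
\end{description}
Neither symmetry nor normal attraction is required. We write $\E\,\re^{i\xi\cdot Y_t}=\re^{-t\psi(\xi)}$, and $p_t$ for the continuous density of $Y_t$. The Fourier transform is $\widehat f(\xi):=\int\re^{i\xi\cdot x}f(x)\,\ud x$, and similarly for measures. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Main results}

Our first theorem gives the growth rate on $\Z$. Put $\rho:=\PP(Y_1>0)$, $\hr:=1-\rho$, and
\begin{equation}\label{eq:L}
L_{\alpha,\rho}:=\frac{\Gamma(\alpha)}{\Gamma(\alpha\rho)\Gamma(\alpha\hr)}\,\rho^{\alpha\rho-1}\hr^{\alpha\hr-1},\qquad 0<\rho<1 .
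\end{equation}
If $\rho\in\{0,1\}$, so that $Y$ is monotone and $\alpha<1$, put $L_{\alpha,\rho}:=\alpha$.

\begin{theorem}\label{thm:line}
Suppose that $d=1$, and that \textup{(I)} and \textup{(S$_\alpha$)} hold with $\alpha\in(0,2]$. Let $L=L_{\alpha,\rho}$. Then, a.s., the longest block of consecutive sites in $\Cl_m$ has endpoints $-\hr Lm+o(m)$ and $\rho Lm+o(m)$, and $r_m/m\to\min(\rho,\hr)L$. In particular, if $Y$ is symmetric,
\begin{equation}\label{eq:rate}
\lim_{m\to\infty}\frac{r_m}m=\frac{\Gamma(\frac{1+\alpha}2)}{\sqrt\pi\,\Gamma(\frac\alpha2)},\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{remark}
This settles Problems 1.8--1.10 of~\cite{dctw}. Growth remains linear in the transient case $\alpha<1$, and the limit~\eqref{eq:rate} is $1/\pi$ for $\alpha=1$. For $\alpha=3/2$ it is about $0.417$, while the lower bound in~\eqref{eq:old} is about $0.042$.
\end{remark}

On $\Z$ one always has $r_m\le m/2$. The next result identifies the walks that attain this rate, with no prior assumption on moments or tails.

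\begin{theorem}\label{thm:half}
Suppose that $d=1$ and that \textup{(I)} holds. The following are equivalent.
\begin{enumerate}
\item $r_m/m\to1/2$, a.s.
\item $r_m/m\to1/2$ in probability.
\item $r^2\,\PP(|X|>r)=o\bigl(\E[X^2;|X|\le r]\bigr)$ as $r\to\infty$, and $\E X=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (iii) is the classical criterion for (S$_2$); see~\cite[\S XVII.5]{feller}. It holds if $\PP(X=k)$ is proportional to $|k|^{-3}$ for $k\ne0$. Thus finite variance is not necessary for $r_m/m\to1/2$, contrary to Remark~1.4(iv) of~\cite{dctw}. The theorems of that paper are not affected.
\end{remark}

In general dimension, the limit is described by a pair $U,\nu\in L^1(\R^d)$ such that
\begin{equation}\label{eq:O}
U\ge0,\quad 0\le\nu\le1,\quad U(1-\nu)=0\ \text{ a.e.},\qquad \widehat\nu=1-\psi\widehat U .
\end{equation}
The last equation says that $\nu=\delta_0+\mathcal L^*U$, where $\mathcal L$ is the generator of $Y$, so this is an obstacle problem with a point source. The \emph{core} $D$ is the largest open set on which $\nu=1$ a.e.

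\begin{theorem}\label{thm:general}
Suppose that $d\ge1$, and that \textup{(I)} and \textup{(S$_\alpha$)} hold with $\alpha\in(0,2]$. Then~\eqref{eq:O} has a unique solution, and the following hold a.s.
\begin{enumerate}
\item The measures $m^{-1}\sum_{x\in\Cl_m}\delta_{x/m^{1/d}}$ converge weakly to $\nu(x)\,\ud x$.
\item For each compact $K\subset D$, we have $\Z^d\cap m^{1/d}K\subseteq\Cl_m$ for all large $m$.
\item $r_m/m^{1/d}\to\dist(0,\R^d\setminus D)$.
\end{enumerate}
Moreover, $sD\subseteq D$ for $0<s\le1$, and $\nu<1$ a.e.\ outside $D$. If $p_1(0)>0$, as is the case for symmetric $Y$, then $0\in D$. If $\alpha<2$, then $D$ has volume less than $1$.
\end{theorem}

For isotropic limits the solution is explicit.

\begin{theorem}\label{thm:ball}
In Theorem~\ref{thm:general}, suppose that the law of $Y_1$ is invariant under orthogonal maps. Then $D=\{x:|x|<\ell\}$, where
\begin{equation}\label{eq:ell}
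\ell^d=\frac{\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\,\Gamma(\frac\alpha2)} .
\end{equation}
If $\alpha=2$, then $\nu=\mathbf 1_D$. If $\alpha<2$, then $\nu(x)$ is the distribution function of the $\mathrm{Beta}(\frac{d+\alpha}2,1-\frac\alpha2)$ law, evaluated at $\ell^2/|x|^2$.
\end{theorem}

For example, in the plane the solid disc holds a fraction $\alpha/2$ of the particles.

Suppose now that $\E X=0$ and $\E|X|^2<\infty$. The covariance matrix $\Sigma$ is invertible by (I), and (S$_2$) holds. By a volume-preserving linear change of variables in~\eqref{eq:O}, $D$ is the ellipsoid $\{x^\top\Sigma^{-1}x<c\}$ of volume one, and $\nu=\mathbf 1_D$. So Theorem~\ref{thm:general}(ii) gives the inner half of the shape theorem with two moments. Our last result gives the exact condition for the outer half.

\begin{theorem}\label{thm:outer}
Suppose that $d\ge1$, that \textup{(I)} holds, and that $\E X=0$ and $\E|X|^2<\infty$. If $\E|X|^{d+2}<\infty$, then, a.s., for every $\eps\in(0,1)$ and all large $m$,
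\[
\Z^d\cap(1-\eps)m^{1/d}D\subseteq\Cl_m\subseteq(1+\eps)m^{1/d}D .
\]
If $\E|X|^{d+2}=\infty$, then $\limsup_{m\to\infty}m^{-1/d}\max_{x\in\Cl_m}|x|=\infty$, a.s.
\end{theorem}

\begin{remark}
The discussion of Problem~1.11 in~\cite{dctw} proposes extending the shape theorem to walks with $d+1$ moments. Theorem~\ref{thm:outer} shows that the outer bound needs exactly one moment more.
\end{remark}

\subsection{Overview and discussion}

Here is a heuristic for~\eqref{eq:rate}. Suppose that walker $j$ finds the interval $[-\ell j,\ell j]$ filled, and settles close to the point at which it leaves that interval. This point is roughly $\ell jW$, where $W$ is the exit position of $Y$ from $(-1,1)$. Summing over $j$, the mean number of walkers delivered per site, far to the right, is $\ell^{-1}\E[1/W;W>0]$. Each site takes one walker, which suggests that $\ell=\E[1/W;W>0]$. This is the constant in~\eqref{eq:rate}.

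The proof rests on two inequalities that hold for every random walk (\S\ref{sec:vacant}). The first says that walkers spend little time in regions with many vacant sites. It gives the condition $U(1-\nu)=0$ for every subsequential limit, and uniqueness for~\eqref{eq:O} then gives convergence (\S\ref{sec:profile}). The second says that a site is very unlikely to be vacant if the walkers have spent enough time near it. It excludes holes where $U>0$, and \S\ref{sec:core} shows that this set is the whole core. In \S\ref{sec:explicit} we turn the heuristic into an exact solution of~\eqref{eq:O}. Theorems~\ref{thm:half} and~\ref{thm:outer} are proved in \S\ref{sec:sharp}, and one integral is deferred to Appendix~\ref{sec:integral}.

We do not treat walks that need centring, and we leave two further questions open.

\begin{problem}
Find the order of the fluctuations of $r_m$ in Theorem~\ref{thm:line} for $\alpha<2$, say when $\PP(X=k)$ is proportional to $|k|^{-1-\alpha}$.
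\end{problem}

\begin{problem}
Let $X$ be symmetric on $\Z$, and suppose that $r_m/m$ converges to a constant in $(0,1/2)$. Must (S$_\alpha$) hold for some $\alpha$?
\end{problem}

\section{Ingredients from random walks and stable processes}

\subsection{Local limits and lifetimes}

Assume (I) and (S$_\alpha$) in this subsection. Replacing $\phi$ by $(1+\phi)/2$ only inserts pauses into the walks. It preserves the law of $(\Cl_m)$, the finiteness of moments, and (S$_\alpha$), with $a_{\lceil n/2\rceil}$ in place of $a_n$. So whenever (S$_\alpha$) is assumed we may, and do, suppose that $\PP(X=0)>0$. By (I), we then have $|\phi(\theta)|<1$ for $\theta\notin2\pi\Z^d$.

We recall some standard facts; see~\cite{feller,rvaceva}. The sequence $a_n$ is regularly varying of index $1/\alpha$, and can be taken increasing. We have $\psi(s\xi)=s^\alpha\psi(\xi)$ for $s>0$, and $\operatorname{Re}\psi(\xi)>0$ for $\xi\ne0$. The density $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$ is continuous and vanishes at infinity. Locally uniformly, $n(1-\phi(\xi/a_n))\to\psi(\xi)$. The local limit theorem~\cite{rvaceva,stone} states that
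\begin{equation}\label{eq:llt0}
\sup_{x\in\Z^d}\bigl|a_n^dq_n(x)-p_1(x/a_n)\bigr|\to0 .
\end{equation}
In particular, $q_n(x)\le C_0a_n^{-d}$ for some $C_0$ and all $x$ and $n\ge1$.

Put $R_m:=m^{1/d}$. Choose positive integers $b_m$, regularly varying of index $\alpha/d$, such that $a_{b_m}\sim R_m$. These are the space and time scales for $m$ walkers. For fixed $\delta>0$ and $\xi\in\R^d$,
\begin{equation}\label{eq:llt}
\sup_{x\in\Z^d}\bigl|m\,q_{\lfloor\delta b_m\rfloor}(x)-p_\delta(x/R_m)\bigr|\to0,\qquad b_m\bigl(1-\phi(\xi/R_m)\bigr)\to\psi(\xi).
\end{equation}
By the functional limit theorem~\cite{skorokhod}, $R_m^{-1}\max_{k\le Tb_m}|S_k|$ is tight under $\bP_0$ for each $T>0$.

\begin{lemma}\label{lem:life}
There is a constant $C$ such that $\bE_x[\eta_A^4]\le Cb_m^4$ for all $x\in\Z^d$, all $m\in\N$, and all $A\subset\Z^d$ with $\#A\le m$.
\end{lemma}

\begin{proof}
By regular variation there is an integer $C_1$ such that $n=C_1b_m$ satisfies $a_n^d\ge2C_0m$ for all $m$. Then $\bP_x(S_n\in A)\le1/2$ for all $x$, and the Markov property gives $\bP_x(\eta_A>kn)\le2^{-k}$.
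\end{proof}

Since $\#\Cl_{j-1}=j$, it follows that $\E[\tau_j^4\mid\cG_{j-1}]\le Cb_m^4$ for $j\le m$. This yields a strong law.

\begin{lemma}\label{lem:lln}
For $1\le j\le m$, let $F_{m,j}$ be $\cG_j$-measurable, with $|F_{m,j}|\le C(1+\tau_j/b_m)$. Then
\[
\frac1m\sum_{j=1}^m\bigl(F_{m,j}-\E[F_{m,j}\mid\cG_{j-1}]\bigr)\to0,\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
The summands are martingale differences with bounded fourth moments. By Burkholder's inequality the average has fourth moment $O(m^{-2})$. Apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Two estimates on vacant sites}\label{sec:vacant}

The results of this subsection do not use (S$_\alpha$).

\begin{lemma}\label{lem:lookahead}
For every finite $A\subset\Z^d$ and every $n\in\N$,
\[
\bE_0\sum_{k<\eta_A}\bP_{S_k}(S_n\notin A)\le n .
\]
\end{lemma}

\begin{proof}
By the Markov property, the left side is the expected number of $k<\eta_A$ such that $S_{k+n}\notin A$. Every such $k$ lies in $[\eta_A-n,\eta_A)$.
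\end{proof}

Define the \emph{odometer} $u_m$ and the constants $H_n$ by
\[
u_m(x):=\sum_{j=1}^m\sum_{k=0}^{\tau_j-1}\ind{S^{(j)}_k=x},\qquad H_n:=\max_{x\in\Z^d}\sum_{k=0}^{n-1}q_k(x).
\]
The next proof sums a Green-type function over the cluster, in the spirit of the martingales of Jerison, Levine \& Sheffield~\cite{jls}. We truncate the Green's function in time rather than in space, so no boundary estimates arise.

\begin{lemma}\label{lem:hole}
For all $z\in\Z^d$ and $m,n\in\N$,
\[
\PP\Bigl(z\notin\Cl_m,\ \sum_xu_m(x)q_n(z-x)\ge3n\Bigr)\le\exp\Bigl(-\frac n{2H_n}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $h(x):=\sum_{k<n}q_k(z-x)$, $\lambda:=1/(2H_n)$, and $f:=1-\lambda h$, so that $1/2\le f\le1$. For $x\ne z$ we have $\bE_xh(S_1)=h(x)+q_n(z-x)$, and hence
\[
\bE_xf(S_1)=f(x)-\lambda q_n(z-x)\le f(x)\,\re^{-\lambda q_n(z-x)} .
\]
Therefore
\[
M^{(j)}_k:=f(S^{(j)}_k)\prod_{i<k}\Bigl(\ind{S^{(j)}_i\ne z}\exp\bigl(\lambda q_n(z-S^{(j)}_i)\bigr)\Bigr),\qquad k\ge0,
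\]
is a non-negative supermartingale with $M^{(j)}_0\le1$. Optional stopping gives $\E[M^{(j)}_{\tau_j}\mid\cG_{j-1}]\le1$, so $\Pi:=\prod_{j\le m}M^{(j)}_{\tau_j}$ has mean at most $1$.

The $Z_j$ are distinct, so $\sum_{j\le m}h(Z_j)\le\sum_xh(x)=n$. As $1-s\ge\re^{-2s}$ on $[0,1/2]$, we get $\prod_{j\le m}f(Z_j)\ge\re^{-2\lambda n}$. If $z\notin\Cl_m$, then all the indicators in $\Pi$ equal $1$. Thus $\Pi\ge\re^{\lambda n}$ on the event in the statement, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Exit laws of stable processes}

We need two classical formulas. First let $Y$ be isotropic with $\alpha<2$, and let $W$ be its exit position from the unit ball. By Blumenthal, Getoor \& Ray~\cite[Theorem~A]{bgr}, $W$ has a density proportional to $(|y|^2-1)^{-\alpha/2}|y|^{-d}$ on $|y|>1$. In polar coordinates, this gives
\begin{equation}\label{eq:bgr}
|W|^{-2}\sim\mathrm{Beta}\bigl(\tfrac\alpha2,1-\tfrac\alpha2\bigr),\qquad \E|W|^{-d}=\frac{\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac\alpha2)\Gamma(1+\frac d2)} .
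\end{equation}
The second identity also holds for $\alpha=2$, when $|W|=1$.

Next let $d=1$ and $0<\rho<1$, so that $\alpha\rho,\alpha\hr\in(0,1]$. Let $W$ be the exit position of $Y$ from $(-a,b)$, where $a,b>0$. If $\alpha\rho<1$, then on $(0,\infty)$ the law of $W$ has density
\begin{equation}\label{eq:rogozin}
\frac{\sin(\pi\alpha\rho)}\pi\,\frac{b^{\alpha\rho}a^{\alpha\hr}}{(y-b)^{\alpha\rho}(y+a)^{\alpha\hr}\,y}\,\ind{y>b}.
\end{equation}
If $\alpha\rho=1$, then $Y$ has no positive jumps, and
\begin{equation}\label{eq:creep}
\PP(W>0)=\PP(W=b)=\bigl(a/(a+b)\bigr)^{\alpha-1}.
\end{equation}
Formula~\eqref{eq:rogozin} is due to Rogozin~\cite{rogozin}. For both formulas, including the cases of one-sided jumps, see Theorem~A and the final section of~\cite{ps}. In Appendix~\ref{sec:integral} we deduce the following.

\begin{lemma}\label{lem:integral}
Let $d=1$ and $0<\rho<1$. The exit position $W$ of $Y$ from $(-\hr,\rho)$ satisfies $\E[1/W;W>0]=\E[1/|W|;W<0]=L_{\alpha,\rho}$.
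\end{lemma}

\section{Proofs of the limit theorems}

Throughout this section, (I) and (S$_\alpha$) are in force.

\subsection{Convergence of the profile}\label{sec:profile}

\begin{lemma}\label{lem:unique}
Problem~\eqref{eq:O} has at most one solution.
\end{lemma}

\begin{proof}
We use the usual energy argument. Given solutions $(U,\nu)$ and $(U',\nu')$, put $w:=U-U'\in L^1$ and $f:=\nu-\nu'\in L^1\cap L^\infty$. Then $\widehat f=-\psi\widehat w$, and
\[
wf=U(1-\nu')+U'(1-\nu)\ge0\quad\text{a.e.}
\]
Let $\gamma_\eps$ be the Gaussian density with transform $\re^{-\eps|\xi|^2}$. By Parseval's identity, taking real parts,
\[
\int(w*\gamma_\eps)f=-(2\pi)^{-d}\int\operatorname{Re}\psi(\xi)\,|\widehat w(\xi)|^2\,\re^{-\eps|\xi|^2}\,\ud\xi .
\]
As $\eps\downarrow0$ the left side tends to $\int wf\ge0$. Since $\operatorname{Re}\psi>0$ away from $0$, monotone convergence forces $\widehat w=0$. Hence $w=f=0$.
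\end{proof}

Put $g_\delta(x):=\int_0^\delta p_s(x)\,\ud s\in[0,\infty]$. The probability densities $g_\delta/\delta$ form an approximate identity as $\delta\downarrow0$. We have $\psi\widehat g_\delta=1-\re^{-\delta\psi}$. So finite measures $U,\nu$ with $\widehat\nu=1-\psi\widehat U$ satisfy
\begin{equation}\label{eq:smooth}
U+\nu*g_\delta=U*p_\delta+g_\delta,\qquad\delta>0 .
\end{equation}
Define the random measures
\[
U^{(m)}:=\frac1{mb_m}\sum_{x\in\Z^d}u_m(x)\,\delta_{x/R_m},\qquad \nu^{(m)}:=\frac1m\sum_{j=1}^m\delta_{Z_j/R_m}.
\]

\begin{proposition}\label{prop:profile}
Problem~\eqref{eq:O} has a solution $(U,\nu)$, and, a.s., $U^{(m)}\to U(x)\,\ud x$ and $\nu^{(m)}\to\nu(x)\,\ud x$ weakly.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:lln} to countably many arrays, and work on the event of probability one on which all of its conclusions hold.

\emph{Tightness.} For $K\in\Z_+$, take $F_{m,j}=(1+\tau_j/b_m)\ind{\max_{k\le\tau_j}|S^{(j)}_k|\ge KR_m}$. The mass of $\{|x|\ge K\}$ under $U^{(m)}+\nu^{(m)}$ is at most $m^{-1}\sum_jF_{m,j}$. By Lemma~\ref{lem:life} and the Cauchy--Schwarz inequality, for every $T>0$,
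\[
\E[F_{m,j}\mid\cG_{j-1}]\le C\Bigl(T^{-4}+\bP_0\bigl(\max_{k\le Tb_m}|S_k|\ge KR_m\bigr)\Bigr)^{1/2}.
\]
Taking $K=0$ shows that the total masses are bounded. Taking first $T$ and then $K$ large shows that both sequences are tight. Let $(U,\nu)$ be any subsequential limit. The $Z_j$ are distinct, so $\nu$ has a density bounded by $1$.

\emph{The linear equation.} For $\xi\in\mathbb Q^d$, put $\theta=\xi/R_m$ and take
\[
F_{m,j}=\re^{i\theta\cdot Z_j}-1+(1-\phi(\theta))\sum_{k<\tau_j}\re^{i\theta\cdot S^{(j)}_k}.
\]
This has conditional mean zero by optional stopping, and has the bound required in Lemma~\ref{lem:lln} by~\eqref{eq:llt}. Its average over $j$ is
\[
\widehat{\nu^{(m)}}(\xi)-1+b_m\bigl(1-\phi(\xi/R_m)\bigr)\widehat{U^{(m)}}(\xi).
\]
Thus $\widehat\nu=1-\psi\widehat U$ on $\mathbb Q^d$, and by continuity on $\R^d$. By~\eqref{eq:smooth} we have $U\le U*p_1+g_1$, so $U$ also has a density.

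\emph{The condition $U(1-\nu)=0$.} For rational $\delta>0$, put $n=\lfloor\delta b_m\rfloor$ and take
\[
F_{m,j}=\frac1{b_m}\sum_{k<\tau_j}\bP_{S^{(j)}_k}(S_n\notin\Cl_{j-1}),
\]
where the cluster is held fixed under $\bP$. By Lemma~\ref{lem:lookahead} the conditional mean is at most $\delta$. Since $\Cl_{j-1}\subset\Cl_m$, we obtain
\[
\limsup_{m\to\infty}\int\bP_{R_mx}(S_n\notin\Cl_m)\,U^{(m)}(\ud x)\le\delta .
\]
By~\eqref{eq:llt}, the integrand is $1-\int p_\delta(y-x)\,\nu^{(m)}(\ud y)+o(1)$, uniformly in $x$. The product measures $U^{(m)}\otimes\nu^{(m)}$ converge weakly along our subsequence, so $\int(U*p_\delta)(1-\nu)\le\delta$. As $\delta\downarrow0$ we have $U*p_\delta\to U$ in $L^1$, whence $\int U(1-\nu)=0$.

Every subsequential limit therefore solves~\eqref{eq:O}, and Lemma~\ref{lem:unique} completes the proof.
\end{proof}

\subsection{The core and the absence of holes}\label{sec:core}

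We first choose a version of $U$ that is defined everywhere. For $0<\eps<\delta$, take~\eqref{eq:smooth} at time $\delta-\eps$ and convolve with $p_\eps$. This gives an identity between continuous functions,
\begin{equation}\label{eq:epsdelta}
U*p_\eps+\int_\eps^\delta\nu*p_s\,\ud s=U*p_\delta+\int_\eps^\delta p_s\,\ud s .
\end{equation}
Since $\nu\le1$, it follows that $U*p_\delta-\delta$ increases as $\delta\downarrow0$. The limit is lower semicontinuous, takes values in $[0,\infty]$, and equals $U$ a.e. From now on $U$ denotes this limit. Letting $\eps\downarrow0$ in~\eqref{eq:epsdelta} shows that~\eqref{eq:smooth} then holds at every point.

For $0<t<1$, put $U_t(x):=t^{\alpha/d}U(t^{-1/d}x)$ and $\nu_t(x):=\nu(t^{-1/d}x)$. These describe the first $tm$ walkers on the scales $R_m$ and $b_m$. By scaling, at every point,
\begin{equation}\label{eq:smooth-t}
U_t=\lim_{\delta\downarrow0}U_t*p_\delta,\qquad U_t+\nu_t*g_\delta=U_t*p_\delta+t\,g_\delta .
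\end{equation}
The next lemma reflects the fact that later walkers have more room.

\begin{lemma}\label{lem:convex}
For $0<t<1$, we have $U_t\le tU$ everywhere.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded and continuous, and take $F_{m,j}=b_m^{-1}\sum_{k<\tau_j}f(S^{(j)}_k/R_m)$. The clusters increase, so $\E[F_{m,j}\mid\cG_{j-1}]$ is non-decreasing in $j$. Hence its sum over $j\le tm$ is at most $t$ times its sum over $j\le m$. By Proposition~\ref{prop:profile} and the regular variation of $b_m$, a.s.,
\[
\frac1m\sum_{j\le tm}F_{m,j}\to t^{1+\alpha/d}\int f(t^{1/d}x)U(x)\,\ud x=\int fU_t,\qquad \frac1m\sum_{j\le m}F_{m,j}\to\int fU .
\]
Lemma~\ref{lem:lln}, applied to $F_{m,j}$ and to $F_{m,j}\ind{j\le tm}$, now gives $\int fU_t\le t\int fU$. Take $f=p_\delta(x-\cdot)$ and let $\delta\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:core}
We have $D=\{U>0\}$, and $D$ has the properties listed at the end of Theorem~\ref{thm:general}.
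\end{proposition}

\begin{proof}
The set $\{U>0\}$ is open and $\nu=1$ a.e.\ on it, so it is contained in $D$. Suppose that $U(x)=0$, and let $0<t<1$. By Lemma~\ref{lem:convex}, $U_t(x)=0$. Using~\eqref{eq:smooth-t}, the lemma again, and~\eqref{eq:smooth}, we get
\begin{equation}\label{eq:deficit}
\nu_t*g_\delta(x)=U_t*p_\delta(x)+tg_\delta(x)\le t\bigl(U*p_\delta(x)+g_\delta(x)\bigr)=t\,\nu*g_\delta(x)\le t\delta .
\end{equation}
If $x$ were in $D$, then for $t$ close to $1$ we would have $\nu_t=1$ a.e.\ near $x$. This would give $\nu_t*g_\delta(x)/\delta\to1$ as $\delta\downarrow0$, contradicting~\eqref{eq:deficit}. Hence $D=\{U>0\}$.

Lemma~\ref{lem:convex} gives $tU(t^{1/d}x)\ge t^{\alpha/d}U(x)$, so $sD\subseteq D$ for $0<s\le1$.

Since $\nu_t*g_\delta/\delta\to\nu_t$ in $L^1$, \eqref{eq:deficit} shows that $\nu_t\le t$ a.e.\ outside $D$. Thus $\nu(y)<1$ for a.e.\ $y$ such that $sy\notin D$ for some rational $s\in(0,1)$. Each open ray from the origin contains at most one point $y\notin D$ for which there is no such $s$. So $\nu<1$ a.e.\ outside $D$.

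By~\eqref{eq:smooth}, $U(0)\ge g_\delta(0)-\delta\ge p_1(0)\delta^{1-d/\alpha}-\delta$. If $p_1(0)>0$, this is positive for small $\delta$, and so $0\in D$.

Finally, let $\alpha<2$, and put $G(y):=\int U(x)\ind{x+y\notin D}\,\ud x$. The set $D$ has volume at most $\int\nu=1$, so $G(y)\to\int U$ as $|y|\to\infty$. Here $\int U>0$, because $\widehat\nu\not\equiv1$. For each fixed $K$ we have $\PP(|Y_\delta|>K)\ge c\delta$ for small $\delta$, and hence $\E\,G(Y_\delta)\ge c\delta$. Integrating~\eqref{eq:smooth} over the complement of $D$ gives
\[
\frac1\delta\int_{\R^d\setminus D}\nu*g_\delta\ge\frac1\delta\int_{\R^d\setminus D}U*p_\delta=\frac{\E\,G(Y_\delta)}\delta\ge c .
\]
Letting $\delta\downarrow0$, we find $\int_{\R^d\setminus D}\nu>0$. So $D$ has volume less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:unique} and Propositions~\ref{prop:profile} and~\ref{prop:core}, only (ii) and (iii) remain.

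Let $K\subset D$ be compact. The open sets $\{U*p_\delta>4\delta\}$ increase as $\delta\downarrow0$, and they cover $\{U>0\}=D$. Fix $\delta$ such that $U*p_\delta>4\delta$ on $K$, and put $n=\lfloor\delta b_m\rfloor$. By~\eqref{eq:llt}, Proposition~\ref{prop:profile}, and the uniform continuity of $p_\delta$, a.s.,
\[
\frac1{b_m}\sum_xu_m(x)q_n(z-x)=U^{(m)}*p_\delta(z/R_m)+o(1)=U*p_\delta(z/R_m)+o(1),
\]
uniformly over $z\in\Z^d\cap R_mK$. So, a.s., for all large $m$, every such $z$ satisfies $\sum_xu_m(x)q_n(z-x)\ge3n$.

Since $d/\alpha\ge1/2$, \eqref{eq:llt0} gives $\max_xq_k(x)=O(k^{-1/3})$, and so $H_n=O(n^{2/3})$. By Lemma~\ref{lem:hole}, the probability that some $z\in\Z^d\cap R_mK$ is vacant and satisfies $\sum_xu_m(x)q_n(z-x)\ge3n$ is at most $Cm\exp(-cn^{1/3})$. This is summable in $m$. The Borel--Cantelli lemma, applied to a countable exhaustion of $D$ by compact sets, proves (ii).

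The lower bound in (iii) follows from (ii). Conversely, if $r_m\ge sR_m$ along a subsequence, then by (i) we have $\nu=1$ a.e.\ on $\{|x|<s\}$. This ball is then contained in $D$.
\end{proof}

\subsection{Explicit solutions}\label{sec:explicit}

We solve~\eqref{eq:O} by averaging exit laws over dilations of a domain. For Brownian motion this is the classical passage from the spherical mean value property to the solid one. Let $T$ be uniform on $(0,1)$ and independent of $Y$.

\begin{lemma}\label{lem:balance}
Let $B$ be a bounded, open, convex set containing $0$, and let $W_B$ be the exit position of $Y$ from $B$. Suppose that
\[
\mu:=\int_0^\infty\PP(t^{1/d}W_B\in\cdot\,)\,\ud t
\]
is Lebesgue measure. Then $D=B$, and $\nu$ is the density of $T^{1/d}W_B$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the exit time of $Y$ from $T^{1/d}B$. It has finite mean, by the argument of Lemma~\ref{lem:life}. Let $\nu'$ be the law of $Y_\zeta$, which by scaling is that of $T^{1/d}W_B$. Put $U':=\E\int_0^\zeta\ind{Y_s\in\cdot\,}\,\ud s$. This is a finite, absolutely continuous measure carried by $B$. Optional stopping of the martingale $\re^{i\xi\cdot Y_s}+\psi(\xi)\int_0^s\re^{i\xi\cdot Y_r}\,\ud r$ gives $\widehat{\nu'}=1-\psi\widehat{U'}$.

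Clearly $\nu'\le\mu$. Equality holds on $B$, because $t^{1/d}W_B\notin B$ for $t\ge1$. So $(U',\nu')$ solves~\eqref{eq:O}, and equals $(U,\nu)$. Since $\nu=1$ a.e.\ on $B$, we have $B\subseteq D$. The open set $D\setminus\overline B$ is empty, because $U$ is both positive and a.e.\ zero there. Hence $D=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Take $B=\{|x|<\ell\}$, so that $W_B$ has the law of $\ell W$, with $W$ as in~\eqref{eq:bgr}. The measure $\mu$ is orthogonally invariant, and gives mass $r^d\ell^{-d}\,\E|W|^{-d}$ to the centred ball of radius $r$. By~\eqref{eq:ell} and~\eqref{eq:bgr}, this mass is $\omega_dr^d$, where $\omega_d=\pi^{d/2}/\Gamma(1+\frac d2)$ is the volume of the unit ball. So Lemma~\ref{lem:balance} applies. Given $|W|$, the point $T^{1/d}\ell W$ is uniform on the ball of radius $\ell|W|$. Hence, with $V:=|W|^{-2}$,
\[
\nu(x)=\frac{\E[V^{d/2};V<\ell^2/|x|^2]}{\omega_d\ell^d}=\frac{\E[V^{d/2};V<\ell^2/|x|^2]}{\E[V^{d/2}]} .
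\]
For $\alpha<2$, the law of $V$ in~\eqref{eq:bgr} gives the stated formula. For $\alpha=2$ we have $V=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We claim that $D=(-\hr L,\rho L)$. If $0<\rho<1$, take $B$ to be this interval. The measure $\mu$ has constant density $\E[1/W_B;W_B>0]$ on $(0,\infty)$, and $\E[1/|W_B|;W_B<0]$ on $(-\infty,0)$. By Lemma~\ref{lem:integral} and scaling, both constants equal $1$. So Lemma~\ref{lem:balance} gives the claim.

If $\rho=1$, then $Y$ is a subordinator. Its position $W$ on first passing level $1$ has density $\pi^{-1}\sin(\pi\alpha)(y-1)^{-\alpha}y^{-1}$ on $(1,\infty)$; see the final section of~\cite{ps}. Thus $1/W\sim\mathrm{Beta}(\alpha,1-\alpha)$ and $\E[1/W]=\alpha$. Repeat the proof of Lemma~\ref{lem:balance}, with $\zeta$ the time of first passage over $\alpha T$. Now $\mu$ is Lebesgue measure on $(0,\infty)$, $U'$ is carried by $(0,\alpha)$, and $\nu'\le\mu$ with equality on $(0,\alpha)$. So $D=(0,\alpha)$. The case $\rho=0$ follows by reflection.

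The limit of $r_m/m$ now follows from Theorem~\ref{thm:general}(iii), and~\eqref{eq:rate} is the case $d=1$ of~\eqref{eq:ell}. By Theorem~\ref{thm:general}(ii), the longest block has length at least $Lm-o(m)$. After division by $m$ it stays in a bounded set, by tightness of $\nu^{(m)}$. Any subsequential limit is an interval of length at least $L$ on which $\nu=1$ a.e. Its interior lies in $D$, and therefore equals $D$.
\end{proof}

\section{Proofs of the necessary and sufficient conditions}\label{sec:sharp}

\subsection{Maximal growth on the line}

For the converse part of Theorem~\ref{thm:half} we have no local limit theorem. As a substitute, we stop the walk when it leaves an independent cluster. Its position is then spread over many sites, whatever the law of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Condition (iii) gives (S$_2$), and hence (i) by Theorem~\ref{thm:line}. Clearly (i) implies (ii). Assume (ii). The set $V_m:=\Cl_{2m}\setminus[-m,m]$ has at most $2(m-r_{2m})$ elements, so $\E\,\#V_m=o(m)$.

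\emph{Step 1: spreading out.} Put $N=\lfloor m/20\rfloor$. Take the following to be independent: the cluster process $\Cl$, a copy $\Cl'$ of it, a walk $S$ from $0$, an index $J$ uniform on $\{m+1,\ldots,2m\}$, and an index $J'$ uniform on $\{1,\ldots,N\}$. Let $\tau$ and $\vartheta$ be the exit times of $S$ from $\Cl_{J-1}$ and $\Cl'_{J'-1}$, respectively. Then $S_\tau$ has the law of $Z_J$, and $S_\vartheta$ has the law of $Z_{J'}$. The $Z_j$ are distinct, so
\begin{equation}\label{eq:atoms}
\max_x\PP(S_\tau=x)\le1/m,\qquad\max_x\PP(S_\vartheta=x)\le1/N .
\end{equation}
By (ii), $\Cl_k$ differs from $\Z\cap[-k/2,k/2]$ in $o(k)$ sites in expectation. Therefore
\begin{equation}\label{eq:three}
\PP(|S_\tau|>m)\to0,\qquad\PP(S_\tau>0)\to1/2,\qquad\PP(|S_\vartheta|>N)\to0 .
\end{equation}
If $\tau<\vartheta$, then $S_\tau\in\Cl'_{J'-1}$. This set has at most $N$ elements and is independent of $S_\tau$, so $\PP(\tau<\vartheta)\le1/20$. Thus the event
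\[
A:=\{\tau\ge\vartheta,\ |S_\vartheta|\le m/20,\ r_m\ge m/3\}
\]
has probability at least $19/20-o(1)$.

The process $S'_k:=S_{\vartheta+k}-S_\vartheta$ is a copy of the walk that is independent of $A$. Also, $S'$, $S_\vartheta$ and $\Cl$ are mutually independent. By~\eqref{eq:atoms}, for any finite time $\kappa$ determined by $S'$,
\begin{equation}\label{eq:miss}
\PP(S_{\vartheta+\kappa}\in V_m)\le\E\,\#V_m/N\to0 .
\end{equation}

\emph{Step 2: the truncated mean.} Put $Q(r):=\E\min(X^2/r^2,1)>0$ and $M(r):=r^{-1}\E[X;|X|\le r]$. Truncation at $m$ and Kolmogorov's inequality give
\begin{equation}\label{eq:kolm}
\PP\Bigl(\max_{k\le n}|S'_k-kmM(m)|>m/8\Bigr)\le64\,nQ(m).
\end{equation}
We claim that $|M(m)|\le CQ(m)$ for all $m\in\N$. If not, then after a reflection we may suppose that $M(m)/Q(m)\to+\infty$ along a subsequence. Take $n=\lceil2/M(m)\rceil\le3/M(m)$, so that $nQ(m)\to0$. By~\eqref{eq:miss} and~\eqref{eq:kolm}, with probability tending to one,
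\[
\min_{k\le n}S'_k\ge-m/8,\qquad S'_n\ge15m/8,\qquad S_{\vartheta+n}\notin V_m .
\]
If $A$ also occurs, then $S_{\vartheta+n}>m$, so $S_{\vartheta+n}\notin\Cl_{2m}$ and $\vartheta\le\tau\le\vartheta+n$. Hence $S_\tau>-m/3$, and since $r_m\ge m/3$ this forces $S_\tau>0$. So $\PP(S_\tau>0)\ge19/20-o(1)$ along the subsequence, contradicting~\eqref{eq:three}.

\emph{Step 3: large jumps.} Let $\kappa:=\inf\{k:|S'_k|>m/4\}$. Take $n=\lfloor c/Q(m)\rfloor$ in~\eqref{eq:kolm}, with $c$ small. By Step~2 we get $\PP(\kappa>n)\ge1/2$, and so $\E\kappa\ge c/(2Q(m))$.

On $A$ we have $\tau\ge\vartheta+\kappa$, because $m/20+m/4<m/3$. If in addition $|S'_\kappa|>2m$, then $|S_{\vartheta+\kappa}|>m$. In that case either $S_{\vartheta+\kappa}\in V_m$, or $\tau=\vartheta+\kappa$ and $|S_\tau|>m$. By~\eqref{eq:three}, \eqref{eq:miss} and independence, $\PP(A)\,\PP(|S'_\kappa|>2m)\to0$. On the other hand,
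\[
\PP(|S'_\kappa|>2m)\ge\sum_{k\ge0}\PP(\kappa>k)\,\PP(|X|>3m)=\E\kappa\cdot\PP(|X|>3m).
\]
Hence $\PP(|X|>3m)=o(Q(m))$. Since $r^2Q(r)$ is non-decreasing, taking $m=\lfloor r/3\rfloor$ gives $\PP(|X|>r)=o(Q(r))$. This is the tail condition in (iii). It implies that $r^2Q(r)$ is slowly varying and that $\E|X|<\infty$; see~\cite[\S XVII.5]{feller}. Finally, Step~2 gives $|\E X|=\lim_m m|M(m)|\le C\lim_m mQ(m)=0$.
\end{proof}

\subsection{The outer bound}

Assume that $\E X=0$ and $\E|X|^2<\infty$, so that $b_m$ is of order $m^{2/d}$. Let $\|\cdot\|$ be the Euclidean norm whose open unit ball is the ellipsoid $D$. We follow the shell-by-shell scheme of~\cite{lbg} (see also~\cite{dlyy}), with shells wide enough that few walkers jump over them.

Fix $m$ and write $R=R_m$. Let $V(s)$ be the number of $x\in\Cl_m$ with $\|x\|>s$. Let $N(s)$ be the number of $j\le m$ with $\max_{k\le\tau_j}\|S^{(j)}_k\|>s$, so that $V(s)\le N(s)$. Let $\Lambda(w)$ be the number of $j\le m$ such that one of the first $\tau_j$ steps of $S^{(j)}$ has norm greater than $w$. By Wald's identity and Lemma~\ref{lem:life},
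\begin{equation}\label{eq:big}
\E\,\Lambda(w)\le CR^{d+2}\,\PP(\|X\|>w).
\end{equation}

\begin{lemma}\label{lem:shell}
There is a constant $C_2$ such that, for all $s,w,y>0$ and $n,k\ge1$, with $\chi:=\min(1,C_2n^{2/d}/w^2)$,
\[
\PP\bigl(V(s)\le n,\ N(s)\le k,\ N(s+3w)\ge\Lambda(w)+y\bigr)\le\PP\bigl(\Bin(\lfloor k\rfloor,\chi)\ge y\bigr).
\]
\end{lemma}

\begin{proof}
Let $\sigma_j$ be the first time at which $\|S^{(j)}\|>s+w$, and put $A_j:=\{x\in\Cl_{j-1}:\|x\|>s\}$. Call $j$ a \emph{trial} if $\#A_j\le n$ and $\sigma_j\le\tau_j$. Call a trial a \emph{success} if $\|S^{(j)}_i-S^{(j)}_{\sigma_j}\|>w$ for some $i\in[\sigma_j,\tau_j]$. From time $\sigma_j$ until just before the first such $i$, the walk stays in $A_j$. For any set $A$ with $\#A\le n$, Doob's inequality, Wald's identity and Lemma~\ref{lem:life} give
\[
\bP_x\Bigl(\max_{i\le\eta_A}\|S_i-x\|>w\Bigr)\le\frac{\E\|X\|^2\;\bE_x\eta_A}{w^2}\le\frac{C_2n^{2/d}}{w^2}.
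\]
So a trial succeeds with probability at most $\chi$, given $\cG_{j-1}$ and the walk $S^{(j)}$ up to time $\sigma_j$. The number of successes among the first $\lfloor k\rfloor$ trials is therefore stochastically dominated by $\Bin(\lfloor k\rfloor,\chi)$.

Suppose that $V(s)\le n$ and $N(s)\le k$. Then there are at most $k$ trials $j\le m$. A walker counted by $N(s+3w)$ but not by $\Lambda(w)$ has $\|S^{(j)}_{\sigma_j}\|\le s+2w$, and so is a success. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
The inner inclusion is Theorem~\ref{thm:general}(ii). Suppose that $\E|X|^{d+2}<\infty$, and fix $\eps\in(0,1)$. Put $\gamma:=1/(d+2)$, and let $\theta\in(0,1)$ be a small constant. Define
\[
n_i:=2^{-i}\theta m,\qquad w_i:=\max\Bigl(\sqrt{8C_2}\,n_i^{1/d},\frac R{\log^2m}\Bigr),\qquad s_0:=(1+3\eps)R,\qquad s_{i+1}:=s_i+3w_i .
\]
Let $I$ be the first $i$ with $n_i\le m^\gamma$. Then $I=O(\log m)$, and $s_I-s_0\le C\theta^{1/d}R+o(R)$. Choose $\theta$ such that $s_I\le(1+4\eps)R$ for large $m$. We apply Lemma~\ref{lem:shell} in three stages, for large $m$.

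First take $s=R$, $w=\eps R$, $k=m$ and $n=\theta'm$, where $\theta'>0$ is so small that $\chi\le\theta/2$. Put $E_m:=\{V(R)\le\theta'm,\ \Lambda(\eps R)=0\}$. The Chernoff bound gives
\[
\PP\bigl(E_m,\ N(s_0)>n_0\bigr)\le\re^{-cm}.
\]
Next, for $i<I$, take $s=s_i$, $w=w_i$ and $n=k=n_i$, so that $\chi\le1/8$. By~\eqref{eq:big} and the moment assumption, $\E\,\Lambda(w_i)\le C(\log m)^{2d+4}$. Hence
\begin{align*}
\PP\bigl(N(s_i)\le n_i,\ N(s_{i+1})>n_{i+1}\bigr)&\le\PP\bigl(\Lambda(w_i)>n_i/4\bigr)+\PP\bigl(\Bin(\lfloor n_i\rfloor,1/8)\ge n_i/4\bigr)\\
&\le C(\log m)^{2d+4}m^{-\gamma}+\exp(-cm^\gamma).
\end{align*}
Last, take $s=s_I$, $w=\eps R$, $n=k=m^\gamma$ and $y=1$. This gives
\[
\PP\bigl(E_m,\ N(s_I)\le m^\gamma,\ N((1+7\eps)R)>0\bigr)\le k\chi\le Cm^{\gamma(1+2/d)-2/d}=Cm^{-1/d}.
\]
Adding these estimates, we obtain $\PP(E_m,\ N((1+7\eps)R)>0)=O(m^{-\gamma/2})$.

This bound is summable along $m_l:=\lfloor(1+\eps)^l\rfloor$. By~\eqref{eq:big} and $\E|X|^{d+2}<\infty$, so is $\PP(\Lambda(\eps R)>0)$. Moreover $V(R)=o(m)$ a.s., by Theorem~\ref{thm:general}(i). So, a.s., $\max_{x\in\Cl_{m_l}}\|x\|\le(1+7\eps)R_{m_l}$ for all large $l$. The clusters increase, and therefore
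\[
\limsup_{m\to\infty}R_m^{-1}\max_{x\in\Cl_m}\|x\|\le(1+7\eps)(1+\eps)^{1/d},\quad\text{a.s.}
\]
Letting $\eps\downarrow0$ proves the outer inclusion.

Now suppose that $\E|X|^{d+2}=\infty$, and fix $K>1$. Let $\kappa_j$ be the first time at which $\|S^{(j)}\|>R_j/2$, and let $E'_j$ be the event that the step ending at time $\kappa_j$ has norm greater than $KR_j$. Wald's identity gives $\E\|X\|^2\,\E\kappa_j\ge R_j^2/4$. Any step of norm greater than $KR_j$ leaves the ball of radius $R_j/2$, so
\[
\sum_j\PP(E'_j)=\sum_j\E\kappa_j\cdot\PP(\|X\|>KR_j)\ge c\sum_jj^{2/d}\,\PP(\|X\|^d>K^dj)=\infty .
\]
The $E'_j$ are independent, so a.s.\ infinitely many occur. By the inner inclusion, $\tau_j\ge\kappa_j$ for all large $j$, and then $S^{(j)}_{\kappa_j}\in\Cl_j$. On $E'_j$ this site has norm at least $(K-\frac12)R_j$. Since $K$ was arbitrary, the proof is complete.
\end{proof}

\appendix

\section{A beta integral}\label{sec:integral}

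\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Replacing $Y$ by $-Y$ exchanges $\rho$ and $\hr$, and leaves~\eqref{eq:L} unchanged. So it suffices to compute $\E[1/W;W>0]$.

If $\alpha\rho=1$, then $\alpha\hr=\alpha-1$, and~\eqref{eq:creep} gives the value $\hr^{\alpha-1}/\rho=(\alpha-1)\hr^{\alpha-2}=L_{\alpha,\rho}$.

If $\alpha\rho<1$, use~\eqref{eq:rogozin} with $a=\hr$ and $b=\rho$, and substitute $v=(y-\rho)/(y+\hr)$. This gives
\[
\E[1/W;W>0]=\frac{\rho^{\alpha\rho}\hr^{\alpha\hr}}{\Gamma(\alpha\rho)\Gamma(1-\alpha\rho)}\,\mathcal J,\qquad \mathcal J:=\int_0^1\frac{v^{-\alpha\rho}(1-v)^\alpha}{(\rho+\hr v)^2}\,\ud v .
\]
Differentiation shows that
\[
\frac{\ud}{\ud v}\,\frac{v^{1-\alpha\rho}(1-v)^\alpha}{\rho+\hr v}=\rho\,\frac{v^{-\alpha\rho}(1-v)^\alpha}{(\rho+\hr v)^2}-\alpha\,v^{-\alpha\rho}(1-v)^{\alpha-1}.
\]
The left side integrates to zero over $(0,1)$. Hence
\[
\mathcal J=\frac\alpha\rho\,\frac{\Gamma(1-\alpha\rho)\Gamma(\alpha)}{\Gamma(1+\alpha\hr)}=\frac{\Gamma(1-\alpha\rho)\Gamma(\alpha)}{\rho\hr\,\Gamma(\alpha\hr)},
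\]
and so $\E[1/W;W>0]=L_{\alpha,\rho}$.
\end{proof}

\end{document}
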